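\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\OO}{\mathcal{O}_\Phi^-}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hhat}{\widehat{h}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[An elementary proof of Ih's conjecture for Drinfeld modules]{An elementary proof of Ih's conjecture\\ for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghioca proved that a backward orbit of a Drinfeld module of generic characteristic, in particular its torsion submodule, contains only finitely many points which are $S$-integral with respect to a given nontorsion point. We give an elementary proof by determinants and the product formula. It uses no open image theorem, Kummer theory, equidistribution theorem or linear forms in logarithms. It also removes the hypotheses on reduction and on complex multiplication.
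\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $k$ be a number field, and let $S$ be a finite set of places of $k$ which includes the archimedean ones. Ih proposed the following finiteness statement (see \cite{BIR}).

\begin{conjecture}
\label{Ih}
If $\varphi\in k(X)$ has degree at least $2$ and $\beta\in\mathbb{P}^1(k)$ has infinite orbit under $\varphi$, then the preperiodic points of $\varphi$ which are $S$-integral with respect to $\beta$ form a finite set.
\end{conjecture}

Baker, Ih and Rumely \cite{BIR} established this finiteness for roots of unity and for torsion points of elliptic curves. Sookdeo \cite{Sookdeo} posed the same problem with a backward orbit in place of the preperiodic points. Over function fields there are analogous results by Petsche \cite{Petsche} for elliptic curves, and by de Jong, Looper and Shokrieh \cite{JLS} for abelian varieties.

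Now let $K$ be a finite extension of $\Fq(t)$, and let $\Phi$ be a Drinfeld $\Fq[t]$-module of generic characteristic over $K$ (see Section~\ref{generalities} for definitions). The \emph{backward orbit} of $\alpha\in K$ is
$$\OO(\alpha)=\{\gamma\in\Ks : \Phi_Q(\gamma)=\alpha\text{ for some nonzero }Q\in\Fq[t]\}.$$
Thus $\OO(0)$ is the set of torsion points. We prove the following result.

\begin{thm}
\label{main}
Let $\alpha,\beta\in K$ with $\beta$ nontorsion, and let $S$ be a finite set of places of $K$. Then only finitely many $\gamma\in\OO(\alpha)$ are $S$-integral with respect to $\beta$. In particular, only finitely many torsion points are $S$-integral with respect to $\beta$.
\end{thm}

When $\Phi$ has good reduction at all finite places and has no complex multiplication, this is due to Ghioca \cite[Theorems 1.3, 1.5 and 1.6]{Ghioca}, who thereby answered a question from \cite{GT-equi}. Neither hypothesis is needed here. As in \cite{BIR} and in the torsion case of \cite{Ghioca}, finiteness follows from a formula for the local canonical height $\hhat_v(\beta)$.

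\begin{thm}
\label{local}
Assume that $\Phi_t$ is monic. Let $\alpha,\beta\in K$ and let $v$ be a place of $K$. If $\gamma\in\OO(\alpha)\setminus\{\beta\}$ has degree $D$ over $K$, and $\Gamma$ is the set of its conjugates, then
$$\frac1D\sum_{x\in\Gamma}\log|\beta-x|_v=\hhat_v(\beta)+O\left(\frac{(\log 2D)^5}{\sqrt D}\right),$$
where the implied constant does not depend on $\gamma$.
\end{thm}

The degree $D$ tends to infinity along any sequence of distinct points of $\OO(\alpha)$ (Proposition~\ref{degree}). So, taking $\alpha=0$, passing to the limit and summing over $v$, we also recover the formula for the global canonical height in \cite[Theorem 1.4]{Ghioca}.

The proof in \cite{Ghioca} is the only earlier one we know. For torsion points it combines the adelic open image theorem of Pink and R\"utsche \cite{PR}, a quantitative form of the equidistribution theorem of \cite{Ghioca-equi}, and Bosser's bound for linear forms in Drinfeld logarithms \cite{Bosser}. For nontorsion $\alpha$ it uses a separate argument, based on the Kummer theory of H\"aberli and Pink (see \cite{Pink}) and on the Siegel theorem of Ghioca and Tucker \cite{GT-siegel}.

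We use none of these results. Beyond basic facts on function fields and local fields, our only input is the existence of the exponential function and period lattice of $\Phi$. One argument covers every $\alpha$ and every $v$. If $n$ is the least degree of a nonzero $Q$ with $\Phi_Q(\gamma)=\alpha$, the steps are as follows.
\begin{enumerate}
\item A Vandermonde determinant shows that $D$ is exponentially large in $n$.
\item A determinant of Cartier operators shows that $\log|\beta-x|_v\ge -O(n^5)$ for all $x\in\Gamma$. This determinant has only $O(n)$ rows, because $\Gamma$ lies in a Galois stable $\Fq$-vector space of dimension $O(n)$.
\item A Vandermonde determinant modified at $\beta$ turns these two estimates into Theorem~\ref{local}.
\end{enumerate}

Several of the tools are borrowed. Lemma~\ref{vandermonde} is a form of Benedetto's estimate \cite[Lemma 4.1]{Benedetto}. Step (1) is the pigeonhole argument used by Baker \cite{Baker}, who follows Hindry and Silverman. In step (2), applying Cartier operators to a Frobenius equation is the mechanism behind Christol's theorem \cite{Christol}. The determinant there is a relative of the Wronskians of Garcia--Voloch \cite{GV} and St\"ohr--Voloch \cite{SV}; for Wronskians in Diophantine approximation over function fields, see Wang \cite{Wang}. Step (3) plays the part that quantitative equidistribution plays in \cite{BIR} and \cite{Yap}. To our knowledge, the determinants of steps (2) and (3) are new in this problem.

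Section~\ref{generalities} fixes notation. Section~\ref{preliminary} carries out steps (1) and (2), and Section~\ref{proofs} contains step (3) and the proofs of both theorems.

\section{Generalities}
\label{generalities}

\subsection{Drinfeld modules}
The Drinfeld module $\Phi$ is an $\Fq$-algebra homomorphism $a\mapsto\Phi_a$ from $\Fq[t]$ to the ring of $\Fq$-linear polynomials over $K$ under composition. It is determined by
$$\Phi_t(X)=tX+a_1X^q+\dots+a_rX^{q^r},\qquad r\ge1,\quad a_r\ne0.$$
We put $d=q^r$. For $Q\ne 0$, the polynomial $\Phi_Q$ has degree $d^{\deg Q}$ and derivative $Q$, so it is separable.

\subsection{Places of $K$}
The absolute values $|\cdot|_v$ of $K$ are normalized to satisfy the product formula. For each $v$ we embed $\Ks$ in $\C_v$, the completion of an algebraic closure of $K_v$. We also fix a place $\infty$ of $K$ which is a pole of $t$.

The height of $b\in K$ is $h(b)=\sum_v\log^+|b|_v$, where $\log^+=\max\{\log,0\}$. It is a constant multiple of the degree of the polar divisor of $b$, and subsets of $K$ of bounded height are finite. For $b\ne0$ we have $\bigl|\log|b|_v\bigr|\le h(b)=h(1/b)$.

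\subsection{$S$-integrality}
A point $\gamma\in\Ks$ is \emph{$S$-integral with respect to} $\beta\in K$ if no conjugate of $\gamma$ has the same reduction as $\beta$ in $\mathbb{P}^1$ at a place $v\notin S$. Explicitly, each conjugate $x$ must satisfy $|\beta-x|_v\ge1$ when $|\beta|_v\le1$, and $|x|_v\le1$ when $|\beta|_v>1$. We use only the consequence
\begin{equation}
\label{integral}
|\beta-\gamma^\sigma|_v\ge1\qquad\text{for all }v\notin S\text{ and all }\sigma\in\Gal(\Ks/K).
\end{equation}

Choose $c\in\Ks$ with $c^{d-1}=1/a_r$. Condition \eqref{integral} persists if we adjoin $c$ to $K$, replace $S$ by the places above it together with the zeros and poles of $c$, and divide $\alpha,\beta,\gamma$ by $c$. This replaces $\Phi_t$ by the monic polynomial $c^{-1}\Phi_t(cX)$. Therefore \emph{we assume from now on that $a_r=1$}.

If $\alpha$ is torsion, then $\OO(\alpha)\subset\OO(0)$. So \emph{we also assume that $\alpha$ is either zero or nontorsion}. Implied constants may depend on $K,\Phi,\alpha,\beta$ and on the place $v$ under consideration, but never on $Q$ or $\gamma$.

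\subsection{Canonical height associated to $\Phi$}
\label{heights}
Set
$$M_v=\max\{1,|\alpha|_v,|t|_v,|a_1|_v,\dots,|a_r|_v\},$$
so that $M_v=1$ for almost all $v$. By the ultrametric inequality,
\begin{equation}
\label{escape}
|\Phi_t(y)|_v=|y|_v^d>|y|_v\qquad\text{whenever }|y|_v>M_v.
\end{equation}
The local canonical height (see \cite{Poonen}) is $\hhat_v(\beta)=\lim_{j\to\infty}d^{-j}\log^+|\Phi_{t^j}(\beta)|_v$, and the global one is $\sum_v\hhat_v(\beta)$. By \eqref{escape} there are two possibilities at each $v$:
\begin{itemize}
\item[(a)] $\hhat_v(\beta)=0$, and $|\Phi_{t^j}(\beta)|_v\le M_v$ for all $j$;
\item[(b)] $\hhat_v(\beta)>0$, no $\Phi_{t^j}(\beta)$ vanishes, and $\log|\Phi_{t^j}(\beta)|_v=d^j\hhat_v(\beta)$ for large $j$.
\end{itemize}
If (a) holds at every place, then the $\Phi_{t^j}(\beta)$ have bounded height, so two of them coincide and $\beta$ is torsion.

\subsection{The exponential function}
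We need one standard fact on uniformization; see \cite[Theorem 4.6.9]{Goss}, and \cite[Chapter 2]{Goss} for entire functions.

\begin{fact}
\label{uniformization}
There is an $\Fq$-linear entire power series $E$ over $K_\infty$ such that $E(az)=\Phi_a(E(z))$ for all $a\in\Fq[t]$. The map $E:\C_\infty\to\C_\infty$ is surjective, its kernel $\Lambda$ is a finitely generated $\Fq[t]$-module, and the preimages of points of $K_\infty$ are algebraic over $K_\infty$.
\end{fact}

\section{Preliminary results on backward orbits}
\label{preliminary}

Throughout this section $Q\in\Fq[t]$ has degree $n\ge1$, and
$$V=V_Q=\{x\in\Ks:\Phi_Q(x)\in\Fq\alpha\}.$$
This is a Galois stable $\Fq$-vector space of dimension at most $rn+1$.

Choose $u$ with $E(u)=\alpha$ and put $L=K_\infty(\Lambda,u)$. By Fact~\ref{uniformization}, $L$ is a finite extension of $K_\infty$, independent of $Q$, and
$$V=E\bigl(Q^{-1}(\Fq u+\Lambda)\bigr)\subset L.$$
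We write $L=\F((\pi))$, where $\F$ is a finite field with $q^f$ elements.

\begin{lemma}
\label{size}
Let $x\in V$ and let $v$ be a place of $K$.
\begin{itemize}
\item[(i)] $|\Phi_a(x)|_v\le M_v$ for every $a\in\Fq[t]$ of degree at most $n$.
\item[(ii)] If $x\ne0$, then $\log|x|_v\ge-O(n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to treat $a=t^j$ with $0\le j\le n$. If one of the numbers $|\Phi_{t^j}(x)|_v$ exceeds $M_v$, then by \eqref{escape} the one with $j=n$ is larger than all the others. Hence $|\Phi_Q(x)|_v>M_v\ge|\alpha|_v$, which is impossible.

(ii) For $|y|_v\le1$ we have $|\Phi_t(y)|_v\le M_v|y|_v$. So $\Phi_Q$ maps the disk $|y|_v\le M_v^{-n}$ of $\C_v$ into the unit disk. By the maximum modulus principle, its coefficient of $X^k$ has absolute value at most $M_v^{nk}$; in particular $|Q|_v\le M_v^n$. Therefore either $|x|_v\ge|Q|_vM_v^{-2n}$, or
$$|\Phi_Q(x)-Qx|_v\le M_v^{2n}|x|_v^2<|Qx|_v.$$
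In the second case $\Phi_Q(x)$ is a nonzero element of $\Fq\alpha$, and $|x|_v=|\alpha|_v/|Q|_v$. In both cases the claim follows from $\bigl|\log|Q|_v\bigr|\le h(Q)\le nh(t)$.
\end{proof}

\subsection{The degree of a point in a backward orbit}
For an integer $i=\sum_j i_jd^j\ge0$ written in base $d$, let
$$P_i(X)=\prod_j\Phi_{t^j}(X)^{i_j}.$$
This polynomial is monic of degree $i$. Hence the Vandermonde determinant of a set $Z=\{z_0,\dots,z_{N-1}\}$ is
\begin{equation}
\label{Delta}
\Delta(Z)=\prod_{i<j}(z_j-z_i)=\det\bigl(P_i(z_j)\bigr)_{0\le i,j<N}.
\end{equation}

\begin{lemma}
\label{vandermonde}
Let $Z\subset\C_v$ consist of $N\le d^{k+1}$ points $z$, each satisfying $|\Phi_{t^j}(z)|_v\le M_v$ for $0\le j\le k$. Then $|P_i(z)|_v\le M_v^{d(k+1)}$ for $z\in Z$ and $i<d^{k+1}$, and $|\Delta(Z)|_v\le M_v^{d(k+1)N}$.
\end{lemma}

\begin{proof}
Each such $P_i$ is a product of at most $d(k+1)$ factors $\Phi_{t^j}$ with $j\le k$. Now use \eqref{Delta}.
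\end{proof}

Define the \emph{level} of $\gamma\in\OO(\alpha)$ to be the least degree of a nonzero $Q$ with $\Phi_Q(\gamma)=\alpha$. Each level contains finitely many points.

\begin{prop}
\label{degree}
If $\gamma\in\OO(\alpha)$ has level $n\ge1$ and degree $D$ over $K$, then $q^{n/2}=O(nD)$. In particular, $n=O(\log 2D)$.
\end{prop}

\begin{proof}
Let $k=\lfloor n/2\rfloor$ and $H=\{\Phi_a(\gamma):\deg a<k\}\subset K(\gamma)\cap L$. This group has $q^k$ elements, by the minimality of $n$ if $\alpha=0$, and because $\gamma$ is nontorsion otherwise. Let $Z=\{z\in H:|z|_\infty\le|\pi|_\infty\}$ and $N=\#Z$. By Lemma~\ref{size}(i), $H/Z$ embeds in the fixed finite group $\{y\in L:|y|_\infty\le M_\infty\}/\pi\F[[\pi]]$. Thus $q^{n/2}=O(N)$.

Lemma~\ref{size}(i) also shows that Lemma~\ref{vandermonde} applies to every conjugate of $Z$ at every place $w$. For $Z$ itself at $\infty$, we use instead that each factor of $\Delta(Z)$ has absolute value at most $|\pi|_\infty$. The product formula for the norm of $\Delta(Z)$ from $K(\gamma)$ to $K$ gives
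$$0\le\binom N2\log|\pi|_\infty+Dd(k+1)N\sum_w\log M_w.$$
Hence $N=O(nD)$.
\end{proof}

\subsection{The distance from $\beta$ to a backward orbit}

\begin{prop}
\label{distance}
Let $v$ be a place of $K$. Then $\log|\beta-x|_v\ge-O(n^5)$ for all $x\in V\setminus\{\beta\}$.
\end{prop}

We first introduce the operators used in the proof. Let $e_0$ be the least power of $q$ such that
\begin{equation}
\label{choice}
M_\infty|\pi|_\infty^{e_0}<|x|_\infty\qquad\text{for all nonzero }x\in V,
\end{equation}
and put $e=q^fe_0$. By Lemma~\ref{size}(ii), $e=O(n)$.

Fix a uniformizer $s\in K$ at $v$. It is not a $p$-th power in $K$, where $p$ is the characteristic. So $K/\Fq(s)$ is finite and separable, and $1,s,\dots,s^{e-1}$ is a basis of any finite separable extension of $K$ over its subfield of $e$-th powers. Every $x\in\Ks$ therefore has a unique expansion
\begin{equation}
\label{cartier}
x=\sum_{l=0}^{e-1}s^l\,\cC_l(x)^e
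\end{equation}
with $\cC_l(x)\in\Ks$, and in fact $\cC_l(x)\in K(x)$. By uniqueness, the \emph{Cartier operators} $\cC_l$ are $\Fq$-linear, commute with $\Gal(\Ks/K)$, and satisfy $\cC_l(xy^e)=\cC_l(x)y$.

\begin{lemma}
\label{small height}
Let $W=V+\Fq\beta$. Uniformly in $l$, we have
$$\sum_w\max_{x\in W}\log^+|\cC_l(x)|_w=O(n^3).$$
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{on K}
h(\cC_l(b))=O(h(b)+e)\qquad\text{for }b\in K.
\end{equation}
If $b=R/T$ with coprime $R,T\in\Fq[s]$, then $\cC_l(b)=\cC_l(RT^{e-1})/T$. The numerator is a polynomial of degree at most $\max\{\deg R,\deg T\}$, so $h(\cC_l(b))\le h(b)$. For general $b$, fix bases $(\omega_i)$ and $(\omega_i')$ of $K/\Fq(s)$ which are dual for the trace. Their $e$-th powers are again dual bases, so
$$\cC_l(b)=\cC_l\Bigl(\sum_i\Tr(b\omega_i'^{\,e})\,\omega_i^e\Bigr)=\sum_i\cC_l\bigl(\Tr(b\omega_i'^{\,e})\bigr)\,\omega_i.$$
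Conjugate elements have the same height, so $h(\Tr y)\le[K:\Fq(s)]h(y)$. This proves \eqref{on K}. In particular $h(\cC_l(\beta))=O(n)$, and it remains to consider $x\in V$.

Write $\Phi_Q(x)=c\alpha$ with $c\in\Fq$, and put
$$y_j=\Phi_{t^j}(x),\qquad \eta_j=y_{j+1}-ty_j=\sum_{i=1}^ra_iy_j^{q^i}.$$
Then $y_j=t^jx+\sum_{k<j}t^{j-1-k}\eta_k$. Since $\Phi_Q(x)$ is an $\Fq$-linear combination of $y_0,\dots,y_n$, the equation $\Phi_Q(x)=c\alpha$ expresses $Qx$ in terms of $c\alpha,\eta_0,\dots,\eta_{n-1}$. It follows that each $Qy_j$ with $j<n$ is a linear combination of these elements, with coefficients in $\Fq[t]$ which have degree at most $2n$ and do not depend on $x$.

Let $Y$ be the column vector with the $rn+1$ entries $c$ and $y_j^{q^i}$, for $0\le i<r$ and $0\le j<n$. Every entry other than the $y_j$ is the $q$-th power of an entry. So the previous paragraph gives
$$Y=BY^{(q)},$$
where a superscript in parentheses denotes entrywise powers. The matrix $B$ does not depend on $x$. Its entries are $0$, $1$, or of the form $Ra_i/Q$ or $R\alpha/Q$ with $R\in\Fq[t]$ of degree at most $2n$. Hence $\sum_w\max_{i,k}\log^+|B_{ik}|_w=O(n)$.

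Iterating gives $Y=BB^{(q)}\cdots B^{(e/q)}Y^{(e)}$. The row belonging to $y_0=x$ reads $x=\sum_kb_kY_k^e$, where the $b_k\in K$ do not depend on $x$ and
$$h(b_k)=O\bigl(n(1+q+\dots+e/q)\bigr)=O(n^2).$$
Therefore $\cC_l(x)=\sum_k\cC_l(b_k)Y_k$. This sum has $rn+1$ terms, $h(\cC_l(b_k))=O(n^2)$ by \eqref{on K}, and $|Y_k|_w\le M_w^d$ by Lemma~\ref{size}(i). The lemma follows.
\end{proof}

\begin{lemma}
\label{rank}
Let $z_1,\dots,z_N$ be an $\Fq$-basis of $V$, and let $z_0\in W\setminus V$. The matrix $\bigl(\cC_l(z_j)^{q^i}\bigr)$, with rows indexed by $0\le l<e$, $0\le i\le f$ and columns indexed by $0\le j\le N$, has rank $N+1$.
\end{lemma}

\begin{proof}
The entries lie in $K(V)\subset L$. Suppose that $\sum_jc_j\cC_l(z_j)^{q^i}=0$ for all $l$ and $i$, with $c_j\in L$ not all zero. Raise this relation to the power $e/q^i$, multiply by $s^l$ and sum over $l$. By \eqref{cartier} we get $\sum_jc_j^{e/q^i}z_j=0$. In other words, the elements $b_j=c_j^{e_0}$ of $\F((\pi^{e_0}))$ satisfy
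\begin{equation}
\label{relations}
\sum_{j=0}^Nb_j^{q^i}z_j=0
\end{equation}
for $0\le i\le f$. Each of these relations is preserved when all the $b_j$ are multiplied by the same nonzero element of $\F((\pi^{e_0}))$. So we may assume that the first nonzero $b_j$ equals $1$; in particular $b_0\in\{0,1\}$.

Put $b_j'=b_j^q-b_j$. Then $b_0'=0$, and subtracting consecutive relations shows that the $b_j'$ satisfy \eqref{relations} for $0\le i<f$. The $b_j'$ are not all zero, because the $z_j$ are linearly independent over $\Fq$. After scaling again, all the $b_j'$ lie in $\F[[\pi^{e_0}]]$, and one of them is an element of $\F$ with nonzero trace to $\Fq$.

Let $\tau_j\in\Fq$ be the trace of the constant term of $b_j'$. Then $\sum_{i<f}(b_j')^{q^i}\equiv\tau_j\pmod{\pi^{e_0}}$. Adding the $f$ relations and using Lemma~\ref{size}(i), we obtain
$$\Bigl|\sum_{j=1}^N\tau_jz_j\Bigr|_\infty\le M_\infty|\pi|_\infty^{e_0}.$$
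The sum on the left is a nonzero element of $V$, so this contradicts \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{distance}]
Put $z_0=\beta-x$. By Lemma~\ref{size}(ii) we may assume that $|z_0|_v<|y|_v$ for all nonzero $y\in V$. Then $z_0\notin V$, so the matrix of Lemma~\ref{rank} has a nonzero minor $\Theta$ of size $N+1\le rn+2$.

Each $\sigma\in\Gal(\Ks/K)$ acts $\Fq$-linearly on $W$, which has basis $z_0,\dots,z_N$. The maps $z\mapsto\cC_l(z)^{q^i}$ are $\Fq$-linear and commute with $\sigma$, so $\Theta^\sigma=\det(\sigma|_W)\Theta$. Thus $\Theta^{q-1}\in K^\times$, and $\sum_w\log|\Theta|_w=0$.

Let $\mu$ be the largest $v$-adic absolute value of an entry of the minor in the column of $z_0$. Each term in the expansion of $\Theta$ has one factor from this column. Bounding that factor by $\mu$ at $v$, and all remaining contributions row by row with Lemma~\ref{small height}, we get
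$$0=\sum_w\log|\Theta|_w\le\log\mu+(N+1)q^f\cdot O(n^3).$$
Hence $\log|\cC_l(z_0)|_v\ge-O(n^4)$ for some $l$.

Finally, if $\sigma$ lies in the decomposition group at $v$, then $z_0^\sigma-z_0=x-x^\sigma$ is an element of $V$ of absolute value at most $|z_0|_v$, so it is zero. This group therefore fixes $\cC_0(z_0),\dots,\cC_{e-1}(z_0)$, which consequently lie in $K_v$. Since $s$ is a uniformizer of $K_v$, the nonzero terms in the expansion \eqref{cartier} of $z_0$ have distinct valuations. It follows that
\[
\log|z_0|_v\ge l\log|s|_v+e\log|\cC_l(z_0)|_v\ge-O(n^5).\qedhere
\]
\end{proof}

\section{Ih's Conjecture for Drinfeld modules}
\label{proofs}

For $\gamma\in\OO(\alpha)\setminus\{\beta\}$, let $\Gamma$ be its set of conjugates, let $D=\#\Gamma$, and let $G(X)=\prod_{x\in\Gamma}(X-x)$ be its minimal polynomial. We begin by deducing finiteness from the local formula.

\begin{proof}[Proof of Theorem~\ref{main}]
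As $\beta$ is nontorsion, Subsection~\ref{heights} provides a place with $\hhat_v(\beta)>0$, and we may enlarge $S$ to contain it. Suppose that infinitely many $\gamma\in\OO(\alpha)\setminus\{\beta\}$ satisfy \eqref{integral}. Their levels tend to infinity, and so do their degrees, by Proposition~\ref{degree}. The product formula, \eqref{integral} and Theorem~\ref{local} give
$$0=\frac1D\sum_v\log|G(\beta)|_v\ge\frac1D\sum_{v\in S}\log|G(\beta)|_v\longrightarrow\sum_{v\in S}\hhat_v(\beta)>0,$$
a contradiction.
\end{proof}

It remains to prove Theorem~\ref{local}. We may discard finitely many points, so we assume that $\gamma$ has level $n\ge1$. Then $\Gamma\subset V_Q$ for some $Q$ of degree $n$, and $D\le d^n$. By Lemma~\ref{size}(i), Lemma~\ref{vandermonde} applies to $\Gamma$ at every place, with $k=n$. At $v$ it gives
\begin{equation}
\label{P bound}
\log|P_i(x)|_v\le O(n)\qquad\text{for }x\in\Gamma\text{ and }i<d^{n+1}.
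\end{equation}
At the other places, combined with the product formula for $\Delta(\Gamma)^2\in K^\times$, it gives
\begin{equation}
\label{discriminant}
\log|\Delta(\Gamma)|_v\ge-O(nD).
\end{equation}
Finally, Proposition~\ref{distance} gives
\begin{equation}
\label{not close}
\log|\beta-x|_v\ge-O(n^5)\qquad\text{for }x\in\Gamma.
\end{equation}

Since $n=O(\log 2D)$, Theorem~\ref{local} follows from the next two propositions. Only the first is needed for Theorem~\ref{main}. In both proofs we put $m=\lfloor\sqrt D\rfloor$.

\begin{prop}
\label{lower}
We have $\log|G(\beta)|_v\ge D\hhat_v(\beta)-O(n^5\sqrt D)$.
\end{prop}

\begin{proof}
Let $P=1$ if $\hhat_v(\beta)=0$, and let $P=P_{D-m}$ otherwise. In both cases
\begin{equation}
\label{P at beta}
\log|P(\beta)|_v=(D-m)\hhat_v(\beta)+O(1);
\end{equation}
in the second case this follows from (b) in Subsection~\ref{heights}. Consider the $D$ polynomials
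$$P(X)(X-\beta)^j\quad(0\le j<m),\qquad P_i(X)(X-\beta)^m\quad(0\le i<D-m),$$
all of degree less than $D$. Their coefficient matrix in the basis $(X-\beta)^j$, $0\le j<D$, is block triangular. The two diagonal blocks are triangular, with diagonal entries $P(\beta)$ and $1$ respectively. So the matrix of values of these polynomials on $\Gamma$ has determinant $\pm P(\beta)^m\Delta(\Gamma)$.

Divide the column belonging to $x\in\Gamma$ by $(x-\beta)^m$. The new matrix has determinant
$$\pm\bigl(P(\beta)/G(\beta)\bigr)^m\Delta(\Gamma).$$
Its entries are $P(x)/(x-\beta)^{m-j}$ in the first $m$ rows, and $P_i(x)$ in the others. By \eqref{P bound} and \eqref{not close},
$$m\log|P(\beta)/G(\beta)|_v+\log|\Delta(\Gamma)|_v\le O(nD)+O(m^2n^5).$$
Now insert \eqref{discriminant} and \eqref{P at beta}, and divide by $m$.
\end{proof}

\begin{prop}
\label{upper}
We have $\log|G(\beta)|_v\le D\hhat_v(\beta)+O(n^5\sqrt D)$.
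\end{prop}

\begin{proof}
By \eqref{not close} there is $z\in K_v^\times$ with $\log|z|_v\ge-O(n^5)$ such that $|z|_v\le M_v^{-n}$ and $|z|_v<|\beta-x|_v$ for all $x\in\Gamma$. Form a set $Z$ by adjoining to $\Gamma$ the points $\beta+\zeta z$, for $m$ distinct elements $\zeta\in\overline{\F}_q\subset\C_v$. Then
$$|\Delta(Z)|_v=|\Delta(\Gamma)|_v\,|G(\beta)|_v^m\,|z|_v^{m(m-1)/2}.$$
For $j\le n$ we have $|\Phi_{t^j}(\zeta z)|_v\le1$, so Subsection~\ref{heights} gives
$$\log^+|\Phi_{t^j}(\beta+\zeta z)|_v=\log^+|\Phi_{t^j}(\beta)|_v\le d^j\hhat_v(\beta)+O(1).$$
Hence $\log|P_i(\beta+\zeta z)|_v\le i\hhat_v(\beta)+O(n)$ for $i<D+m\le d^{n+1}$. Together with \eqref{Delta} and \eqref{P bound}, this yields
$$\log|\Delta(Z)|_v\le m(D+m)\hhat_v(\beta)+O(nD).$$
Compare this with the exact value of $|\Delta(Z)|_v$, use \eqref{discriminant}, and divide by $m$.
\end{proof}

This completes the proof of Theorem~\ref{local}, and with it the proof of Theorem~\ref{main}.

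\begin{remark}
For torsion points and infinite places, Bosser's theorem gives Proposition~\ref{distance} with $n\log 2n$ in place of $n^5$ (see \cite[Section 4]{Ghioca}). Because $D$ grows exponentially with $n$, any bound polynomial in $n$ is enough for Theorem~\ref{main}. We have not tried to lower the exponent $5$.
\end{remark}

\end{document}
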